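\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\fra}{\mathfrak a}
\newcommand{\frb}{\mathfrak b}
\newcommand{\frc}{\mathfrak c}
\newcommand{\frq}{\mathfrak q}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\begin{document}

\title{$F$-thresholds and finite chains of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13A35; Secondary 14B05}
\keywords{$F$-thresholds, test ideals, Frobenius roots}

\maketitle

\section{Introduction}

The multiplier ideals ${\mathcal J}(\fra^{\lambda})$ of an ideal on a
smooth complex variety can all be read off from one log resolution.
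For this reason they change only at rational values of $\lambda$, and
only finitely often in a bounded interval (see \cite[Ch.~9]{Laz}).

In characteristic $p>0$ their role is played by the test ideals
$\tau(\fra^{\lambda})$ of Hara and Yoshida \cite{HY}. These decrease
as $\lambda$ grows, and the values of $\lambda$ at which they drop are
called $F$-jumping exponents, or $F$-thresholds. A resolution does not
determine these numbers, so a different argument is needed to control
them. The purpose of this note is to give a short and elementary proof
of the main theorem of Blickle, Musta\c{t}\u{a} and Smith in
\cite{BMS2}.

\begin{theorem}\label{main}
Let $R$ be an $F$-finite regular ring of characteristic $p>0$, and let
$f\in R$. Every $F$-jumping exponent of $f$ is rational, and every
bounded interval contains only finitely many of them.
\end{theorem}

Before \cite{BMS2}, this was known for power series in two variables
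over a finite field \cite{Ha}, and for rings essentially of finite
type over an $F$-finite field \cite{BMS1}. The proof in \cite{BMS1} is
elementary, but it depends on degree bounds that are not available in
a general ring.

The proofs of the general statement that we know of have two parts.
The first shows that no rational number is an accumulation point of
$F$-jumping exponents. In \cite{BMS2} this is deduced from Lyubeznik's
theorem \cite{Lyu} on the finite length of certain $D$-modules.
Katzman, Lyubeznik and Zhang \cite{KLZ1}, working over excellent
regular local rings, replaced $D$-modules by Matlis duality and the
Hartshorne--Speiser--Lyubeznik theorem \cite{HS,Lyu}. One can also use
Gabber's dual form of that theorem \cite[Lemma~13.1]{Gab}, which gives
the shortest earlier route known to us. The second part excludes
irrational accumulation points. It is an induction on dimension in
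\cite{BMS2}, and an argument with closed sets of real numbers and
Zorn's lemma in \cite[\S3]{KLZ1}. The same plan is followed for
singular rings in \cite{BSTZ} and \cite{ST}.

We replace both parts by one finiteness statement,
Proposition~\ref{finite}. The ideals $\tau(f^t)$ with
$t\in\ZZ[1/p]\cap[0,1)$ form a chain, and they are produced from $R$
by $p$ operators, one for each digit in base $p$. The proposition says
that a chain produced in this way is finite. Accumulation points never
appear, and there is no reduction to local or complete rings. Beyond
standard commutative algebra, the only input is Kunz's theorem that
the Frobenius morphism of a regular ring is flat.

The closest earlier argument is Gabber's proof of the lemma just
mentioned (see also \cite[Proposition~2.14]{BB} and \cite[\S2]{Bli}).
We borrow two ideas from it: passing to a minimal prime to obtain
finite length, and using $x^2$ to control all iterates of an operator
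when $x$ controls one step. What we add is the approximation of the
whole chain by a best possible finite subset, which handles all
strings of digits at once. The proof of the proposition is about as
long as that of Gabber's lemma alone, and it has that lemma as its
one-operator case. Recursion on digits is itself a standard device; it
underlies, for instance, the $p$-fractals of Monsky and Teixeira
\cite{MT}.

The argument makes little use of the ideal being principal, and it
needs $F$-finiteness only in order to define test ideals. With a few
more lines it gives the following.

\begin{theorem}\label{general}
Let $R$ be a regular ring of characteristic $p>0$ such that for every
ideal $\frb$ and every $e\geq 1$ there is a smallest ideal $J$ with
$\frb\subseteq J^{[p^e]}$. Then the conclusions of Theorem~\ref{main}
hold for every ideal $\fra$ of $R$.
\end{theorem}

For $F$-finite rings this is due to Schwede and Tucker \cite{ST}, who
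treat log $\mathbb Q$-Gorenstein pairs by combining the principal case
on a normalized blow-up with Serre vanishing. The hypothesis on $R$ is
condition~$(*)$ of \cite{KLZ1}, where it is verified for excellent
regular local rings.

Section~\ref{sec.principal} contains the complete proof of
Theorem~\ref{main}, starting from the definitions.
Theorem~\ref{general} is proved in Section~\ref{sec.general}, and
Section~\ref{sec.remarks} discusses the scope of the method.

\section{Discreteness and rationality}\label{sec.principal}

All rings are commutative and Noetherian. We first recall the
construction of test ideals given in \cite{BMS1}, together with the
standard formulas that we need.

Let $R$ be an $F$-finite regular ring of characteristic $p>0$. For an
ideal $J$, let $J^{[p^e]}$ be its extension along the map
$F^e\colon R\to R$, $u\mapsto u^{p^e}$. This map is finite by
assumption and flat by \cite{Ku}, so it makes $R$ a projective module
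over itself. Extension along $F^e$ therefore commutes with arbitrary
intersections of ideals. Hence for each ideal $\frb$ there is a unique
ideal $\frb^{[1/p^e]}$, its \emph{Frobenius root}, such that for all
ideals $J$
\[
\frb^{[1/p^e]}\subseteq J\iff \frb\subseteq J^{[p^e]}.
\]
Frobenius roots preserve inclusions, and $R^{[1/p^e]}=R$.

\begin{lemma}\label{roots}
For all ideals $\frb$, $\frc$ and all $e,e'\geq 1$ we have
\begin{enumerate}
\item $(\frb^{[1/p^e]})^{[1/p^{e'}]}=\frb^{[1/p^{e+e'}]}$;
\item $(\frc^{[p^e]}\frb)^{[1/p^e]}=\frc\cdot\frb^{[1/p^e]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each side of (i) lies in an ideal $J$ exactly when
$\frb\subseteq J^{[p^{e+e'}]}$. Flatness gives
$(J^{[p^e]}:\frc^{[p^e]})=(J:\frc)^{[p^e]}$, so each side of (ii) lies
in $J$ exactly when $\frb\subseteq (J:\frc)^{[p^e]}$.
\end{proof}

Fix an ideal $\fra$ and a real number $\lambda\geq 0$. Since
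$(\fra^{\lceil\lambda p^e\rceil})^{[p]}\subseteq
\fra^{\lceil\lambda p^{e+1}\rceil}$, the lemma shows that the ideals
$(\fra^{\lceil\lambda p^e\rceil})^{[1/p^e]}$ increase with $e$. Their
common value for $e\gg0$ is the \emph{test ideal}
$\tau(\fra^{\lambda})$. We have $\tau(\fra^0)=R$, and
$\tau(\fra^{\lambda})\subseteq\tau(\fra^{\mu})$ for
$0\leq\mu<\lambda$. A number $\lambda>0$ is an \emph{$F$-jumping
exponent} of $\fra$ if this inclusion is strict for every such $\mu$.
(Counting $0$ as well, as is often done, does not affect the
theorems.)

Taking $e\gg0$ in the two parts of Lemma~\ref{roots}, we obtain for
$\lambda\geq0$ and $f\in R$
\begin{equation}\label{rules}
\tau(\fra^{\lambda})^{[1/p]}=\tau(\fra^{\lambda/p})
\qquad\text{and}\qquad
f\cdot\tau(f^{\lambda})=\tau(f^{\lambda+1}).
\end{equation}

We now come to the finiteness statement, which holds over any
Noetherian ring. A \emph{chain} of submodules is a set of submodules
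that is totally ordered by inclusion.

\begin{proposition}\label{finite}
Let $M$ be a finitely generated module over a Noetherian ring $R$, let
$\cC$ be a chain of submodules with $M\in\cC$, and let $\cT$ be a
finite set of maps $\cC\to\cC$. Assume that
\begin{enumerate}
\item every member of $\cC$ is obtained from $M$ by applying a finite
sequence of maps in $\cT$;
\item for $I,J\in\cC$, $x\in R$ and $T\in\cT$, if $x^2J\subseteq I$,
then $x\,T(J)\subseteq T(I)$.
\end{enumerate}
Then $\cC$ is finite.
\end{proposition}

\begin{proof}
Let $S$ be a finite subset of $\cC$ with $M\in S$. For $I\in\cC$,
write $I^S$ for the smallest member of $S$ containing $I$, and
consider the ideal
\[
\frc_S=\{x\in R\mid xI^S\subseteq I\ \text{for all}\ I\in\cC\}.
\]
Enlarging $S$ can only enlarge $\frc_S$. Choose $S$ so that
$\frc=\frc_S$ is maximal among these ideals; from now on, enlarging
$S$ does not change $\frc$. If $\frc=R$, then $\cC=S$ and we are done.
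Otherwise, let $\frq$ be a prime minimal over $\frc$.

Each $I\in\cC$ satisfies $\frc J\subseteq I\subseteq J$ for some
$J\in S$, and $(J/\frc J)_{\frq}$ has finite length because
$(R/\frc)_{\frq}$ is Artinian. Since $S$ is finite and $\cC$ is a
chain, only finitely many submodules of $M_{\frq}$ occur as
$I_{\frq}$ with $I\in\cC$. For each of them, add to $S$ the largest
member of $\cC$ with that localization, which exists as $M$ is
Noetherian. We then have $(I^S)_{\frq}=I_{\frq}$ for every $I\in\cC$.
As $S$ and $\cT$ are finite, there is therefore a single element
$x\notin\frq$ such that
\begin{equation}\label{onestep}
xK^S\subseteq K\quad\text{whenever $K=T(J)$ with $T\in\cT$ and
$J\in S$.}
\end{equation}

We claim that $x^2I^S\subseteq I$ for all $I\in\cC$. This is clear for
$I=M$, so by (i) it suffices to pass from $I$ to $T(I)$, for
$T\in\cT$. Put $K=T(I^S)$. Applying (ii) to the inclusions
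$x^2I^S\subseteq I$ and $1^2\cdot I\subseteq I^S$ gives
$xK\subseteq T(I)\subseteq K$. Together with \eqref{onestep}, this
yields
\[
x^2\,T(I)^S\subseteq x^2K^S\subseteq xK\subseteq T(I),
\]
which proves the claim. Thus $x^2\in\frc\subseteq\frq$, contrary to
the choice of $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Lambda=\ZZ[1/p]\cap[0,1)$, and consider the chain
$\cC=\{\tau(f^t)\mid t\in\Lambda\}$ in $M=R$. For each digit
$d\in\{0,\ldots,p-1\}$ put $T_d(I)=(f^dI)^{[1/p]}$. By \eqref{rules},
\[
T_d\bigl(\tau(f^t)\bigr)=\tau\bigl(f^{(d+t)/p}\bigr).
\]
Hence $T_d$ maps $\cC$ to itself, and if $t\in\Lambda$ has base $p$
expansion $d_1/p+\cdots+d_e/p^e$, then
$\tau(f^t)=T_{d_1}\circ\cdots\circ T_{d_e}(R)$. If $x^2J\subseteq I$,
then $x^pJ\subseteq I$, and Lemma~\ref{roots}(ii) gives
\begin{equation}\label{contract}
x\,T_d(J)=(f^dx^pJ)^{[1/p]}\subseteq T_d(I).
\end{equation}
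So $\cC$ is finite by Proposition~\ref{finite}.

Given $F$-jumping exponents $\lambda_1<\cdots<\lambda_m$ in $(0,1)$,
choose $t_i\in\Lambda$ with
$t_0<\lambda_1<t_1<\cdots<\lambda_m<t_m$. The ideals $\tau(f^{t_i})$
are distinct, so $m<|\cC|$. The set $E$ of $F$-jumping exponents in
$(0,1]$ is therefore finite.

We conclude as in \cite{BMS1}. Let $\lambda$ be an $F$-jumping
exponent. Then so is $p\lambda$, since by \eqref{rules} an equality
$\tau(f^{\mu})=\tau(f^{p\lambda})$ with $\mu<p\lambda$ would give
$\tau(f^{\mu/p})=\tau(f^{\lambda})$. If $\lambda>1$, then so is
$\lambda-1$, since an equality $\tau(f^{\mu})=\tau(f^{\lambda-1})$
with $\mu<\lambda-1$ would give $\tau(f^{\mu+1})=\tau(f^{\lambda})$.
Thus all $F$-jumping exponents lie in $E+\ZZ$, which meets each
bounded interval in a finite set. Moreover, the numbers $p^e\lambda$
all lie in $E+\ZZ$, so $(p^e-p^{e'})\lambda\in\ZZ$ for some
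$e\neq e'$. Hence $\lambda$ is rational.
\end{proof}

\section{$F$-thresholds of arbitrary ideals}\label{sec.general}

In this section $R$ is as in Theorem~\ref{general}. Frobenius roots
exist by hypothesis, and the Frobenius morphism is still flat.
Lemma~\ref{roots}, the definition of test ideals and the formulas
\eqref{rules} therefore remain valid. In place of the second formula
in \eqref{rules} we use Skoda's theorem for test ideals
\cite[Theorem~4.1]{HT}, whose short proof we recall.

\begin{lemma}\label{skoda}
If $\fra$ is generated by $n+1$ elements and $\lambda\geq n$, then
$\fra\cdot\tau(\fra^{\lambda})=\tau(\fra^{\lambda+1})$.
\end{lemma}

\begin{proof}
Let $m=\lceil\lambda p^e\rceil$. In a monomial of degree
$m+p^e\geq(n+1)p^e$ in the generators, some exponent is at least
$p^e$. Hence $\fra^{m+p^e}=\fra^{[p^e]}\fra^m$, and we apply
Lemma~\ref{roots}(ii) with $e\gg0$.
\end{proof}

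\begin{proof}[Proof of Theorem~\ref{general}]
Choose $n\geq0$ such that $\fra$ is generated by $n+1$ elements. We
shift the previous argument by $n$, taking
\[
M=\tau(\fra^n),\qquad
\cC=\{\tau(\fra^{n+t})\mid t\in\Lambda\},\qquad
T_d(I)=\bigl(\fra^{(p-1)n+d}I\bigr)^{[1/p]}
\]
for $0\leq d\leq p-1$. By Lemma~\ref{skoda} and \eqref{rules}, the map
$T_d$ sends $\tau(\fra^{n+t})$ to $\tau(\fra^{n+(d+t)/p})$. This gives
condition (i) of Proposition~\ref{finite}, and (ii) follows as in
\eqref{contract}. So $\cC$ is finite, and as before, so is the set $E$
of $F$-jumping exponents in $(n,n+1]$.

If $\lambda$ is an $F$-jumping exponent, then so is $p\lambda$, by
\eqref{rules}. So is $\lambda-1$ when $\lambda>n+1$, by
Lemma~\ref{skoda}. It follows that
\begin{equation}\label{orbit}
p^e\lambda\in E+\ZZ\qquad\text{for all $e\geq0$ with $p^e\lambda>n$.}
\end{equation}
Two of these numbers agree modulo $\ZZ$, so $\lambda$ is rational.

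Finally, as $R$ is Noetherian, the chain of ideals $\tau(\fra^t)$ with
$t>0$ has a largest member $\tau(\fra^{\varepsilon})$, where
$\varepsilon>0$. Every $F$-jumping exponent is then greater than
$\varepsilon$. Fix $e$ with $p^e\varepsilon>n$. By \eqref{orbit}, all
$F$-jumping exponents lie in $p^{-e}(E+\ZZ)$, which meets each bounded
interval in a finite set.
\end{proof}

\section{Remarks and a question}\label{sec.remarks}

We first spell out the relation with Gabber's lemma.

\begin{remark}
Let $M$ be a finitely generated module over a Noetherian ring $R$ of
characteristic $p$, let $q>1$ be a power of $p$, and let
$\varphi\colon M\to M$ be an additive map with
$\varphi(x^qu)=x\varphi(u)$ for $x\in R$ and $u\in M$. Gabber's lemma
states that the sequence
$M\supseteq\varphi(M)\supseteq\varphi^2(M)\supseteq\cdots$ stabilizes.
This is Proposition~\ref{finite} for the single map
$I\mapsto\varphi(I)$.

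Blickle's extension of the lemma in \cite[\S2]{Bli} allows an algebra
of operators. It still concerns one descending sequence, whose $e$-th
term is the \emph{sum} of the images of all $e$-fold products.
Theorem~\ref{main} requires control of the individual images, and this
is what Proposition~\ref{finite} provides.
\end{remark}

\begin{remark}
Keep this notation, assume that $\varphi$ is surjective, and let
$f\in R$. Since $\varphi^e(f^aM)=\varphi^{e+1}(f^{qa}M)$, the modules
$\varphi^e(f^aM)$ with $e\geq0$ and $0\leq a<q^e$ form a chain.
Proposition~\ref{finite}, applied to the maps
$I\mapsto\varphi(f^dI)$ with $0\leq d<q$, shows that this chain is
finite. Here $R$ need not be regular or $F$-finite. For rings of
finite type over an $F$-finite field, related bounds for more general
submodules are obtained by degree estimates in \cite[\S2]{Tak}.
\end{remark}

\begin{remark}
The assumption that $\cC$ is a chain cannot be dropped. Take the field
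$R=\mathbb F_p(u)$ and $M=R^2$, and let $L_i$ be the line spanned by
$(1,u^i)$. The infinite set $\{M,L_0,L_1,\ldots\}$ is generated from
$M$ by two maps: the constant map with value $L_0$, and the map
induced by the matrix $\operatorname{diag}(1,u)$. Both preserve
inclusions, which over a field is all that condition (ii) requires.
\end{remark}

The choice of $S$ in the proof of Proposition~\ref{finite} is not
effective, so we obtain no estimate for the number of $F$-jumping
exponents. For isolated singularities, an estimate in terms of the
Jacobian ideal is given in \cite{KLZ2}.

\begin{question}
Can the proof of Proposition~\ref{finite} be made effective, so as to
bound the number of $F$-jumping exponents in $(0,1]$ of a power series
with non-isolated singularities?
\end{question}

\begin{thebibliography}{BMS2}

\bibitem[Bli]{Bli}
M.~Blickle, Test ideals via algebras of $p^{-e}$-linear maps,
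\emph{J. Algebraic Geom.} \textbf{22} (2013), 49--83.

\bibitem[BB]{BB}
M.~Blickle and G.~B\"ockle, Cartier modules: finiteness results,
\emph{J. Reine Angew. Math.} \textbf{661} (2011), 85--123.

\bibitem[BMS1]{BMS1}
M.~Blickle, M.~Musta\c{t}\u{a} and K.~E.~Smith, Discreteness and
rationality of $F$-thresholds, \emph{Michigan Math. J.} \textbf{57}
(2008), 43--61.

\bibitem[BMS2]{BMS2}
M.~Blickle, M.~Musta\c{t}\u{a} and K.~E.~Smith, $F$-thresholds of
hypersurfaces, \emph{Trans. Amer. Math. Soc.} \textbf{361} (2009),
6549--6565.

\bibitem[BSTZ]{BSTZ}
M.~Blickle, K.~Schwede, S.~Takagi and W.~Zhang, Discreteness and
rationality of $F$-jumping numbers on singular varieties,
\emph{Math. Ann.} \textbf{347} (2010), 917--949.

\bibitem[Gab]{Gab}
O.~Gabber, Notes on some $t$-structures, in \emph{Geometric aspects of
Dwork theory}, de Gruyter, Berlin, 2004, 711--734.

\bibitem[Ha]{Ha}
N.~Hara, $F$-pure thresholds and $F$-jumping exponents in dimension
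two, with an appendix by P.~Monsky, \emph{Math. Res. Lett.}
\textbf{13} (2006), 747--760.

\bibitem[HT]{HT}
N.~Hara and S.~Takagi, On a generalization of test ideals,
\emph{Nagoya Math. J.} \textbf{175} (2004), 59--74.

\bibitem[HY]{HY}
N.~Hara and K.-i.~Yoshida, A generalization of tight closure and
multiplier ideals, \emph{Trans. Amer. Math. Soc.} \textbf{355} (2003),
3143--3174.

\bibitem[HS]{HS}
R.~Hartshorne and R.~Speiser, Local cohomological dimension in
characteristic $p$, \emph{Ann. of Math.} \textbf{105} (1977), 45--79.

\bibitem[KLZ1]{KLZ1}
M.~Katzman, G.~Lyubeznik and W.~Zhang, On the discreteness and
rationality of $F$-jumping coefficients, \emph{J. Algebra}
\textbf{322} (2009), 3238--3247.

\bibitem[KLZ2]{KLZ2}
M.~Katzman, G.~Lyubeznik and W.~Zhang, An upper bound on the number of
$F$-jumping coefficients of a principal ideal, \emph{Proc. Amer. Math.
Soc.} \textbf{139} (2011), 4193--4197.

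\bibitem[Ku]{Ku}
E.~Kunz, Characterizations of regular local rings of characteristic
$p$, \emph{Amer. J. Math.} \textbf{91} (1969), 772--784.

\bibitem[Laz]{Laz}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer,
Berlin, 2004.

\bibitem[Lyu]{Lyu}
G.~Lyubeznik, $F$-modules: applications to local cohomology and
$D$-modules in characteristic $p>0$, \emph{J. Reine Angew. Math.}
\textbf{491} (1997), 65--130.

\bibitem[MT]{MT}
P.~Monsky and P.~Teixeira, $p$-fractals and power series I,
\emph{J. Algebra} \textbf{280} (2004), 505--536.

\bibitem[ST]{ST}
K.~Schwede and K.~Tucker, Test ideals of non-principal ideals:
computations, jumping numbers, alterations and division theorems,
\emph{J. Math. Pures Appl.} \textbf{102} (2014), 891--929.

\bibitem[Tak]{Tak}
D.~Takeuchi, Bernstein--Sato theory for $\mathcal D$-modules in
positive characteristic, preprint, arXiv:2604.14584.

\end{thebibliography}

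\end{document}
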